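\documentclass[oneside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{Unique continuation from curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a metric which obeys the sectional curvature bounds of an irreducible symmetric space, and agrees with that space to a fixed finite order at one point, is locally symmetric everywhere. This solves the continuation problem for such metrics in every rank, with no assumption of completeness.
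\end{abstract}

\section{Introduction}

Throughout, $X$ is a simply connected $n$-dimensional symmetric space and $R_0$ is its curvature tensor in a fixed orthonormal frame. By $M$ we denote a connected smooth Riemannian $n$-manifold, possibly incomplete, with curvature tensor $R$. We say that $M$ has \emph{contact of order $N$ with $X$ at $p$} if $R(p)=R_0$ in some orthonormal frame and $\nabla R,\dots,\nabla^NR$ vanish at $p$.

Suppose that $M$ obeys the same sectional curvature bounds as $X$, and that a piece of $M$ is isometric to a piece of $X$. The \emph{continuation problem} asks whether all of $M$ is then locally isometric to $X$. Schroeder and Ziller \cite{SZ} proved a continuation property of this kind for spaces of rank at least three. We show that the rank plays no role, and that the piece can be replaced by a finite jet.

\begin{theorem}\label{thm:main}
Let $X$ be irreducible, and let $[a,b]$ be the range of its sectional curvature. There is an integer $N=N(X)$ with the following property. If $a\le\sec_M\le b$ and $M$ has contact of order $N$ with $X$ at some point, then $M$ is locally isometric to $X$.
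\end{theorem}

For example, a metric with $-4\le\sec\le-1$ that is complex hyperbolic on one small ball is complex hyperbolic everywhere. The derivatives of curvature can also be removed from the hypothesis; the deduction is given in the Appendix.

\begin{corollary}\label{cor:measure}
Let $X$, $a$, $b$ be as above and $a\le\sec_M\le b$. Suppose that the points where $R=R_0$ in some orthonormal frame form a set of positive measure. Then $M$ is locally isometric to $X$.
\end{corollary}

\noindent\textbf{Remarks.}
\begin{itemize}
\item The assumptions are inequalities, and the metric is not required to solve any equation. They do not make the metric analytic; think of a generic small perturbation of a metric of constant curvature $-2$.
\item Neither of the two bounds can be dropped, and neither can irreducibility; see Section~\ref{sec:comments}.
\item Our proof gives no explicit value of $N$.
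\end{itemize}

The proof uses the bounds only through a convex cone that contains $R-R_0$. To describe the cones that work, we need some notation.
\begin{itemize}
\item $\cR$ is the space of algebraic curvature tensors on $\RR^n$, viewed as symmetric forms on $\Lambda^2\RR^n$. The sectional curvature of $\rho\in\cR$ on a plane $\sigma$ is written $\rho(\sigma)$. The action of $A\in\so(n)$ on $\rho$ is written $A\cdot\rho$.
\item Vectors and covectors in $\CC^n$ are identified by the complex bilinear scalar product. We put
\[(\xi\wedge\rho)_{ijklm}=\xi_i\rho_{jklm}+\xi_j\rho_{kilm}+\xi_k\rho_{ijlm};\]
this is the symbol of the second Bianchi identity.
\item For $\xi\in\CC^n\setminus0$, a tensor $\rho\in\cR\otimes\CC$ with $\xi\wedge\rho=0$ is called a \emph{$\xi$-wave}, or just a \emph{wave}. The wave is \emph{real} if $\xi$ and $\rho$ are real.
\end{itemize}

\begin{definition}\label{def:elliptic}
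Let $\cC\subset\cR$ be a closed convex cone and $\cN=\cC\cap(-\cC)$. We call $\cC$ \emph{elliptic at $R_0$} if
\begin{enumerate}
\item[(i)] $\so(n)\cdot R_0\subset\cN$;
\item[(ii)] $\cC$ contains no nonzero real wave;
\item[(iii)] $\cN\otimes\CC$ contains no nonzero wave.
\end{enumerate}
\end{definition}

Theorem~\ref{thm:main} is a special case of the next statement, which is proved in Section~\ref{sec:doubling}.

\begin{theorem}\label{thm:cone}
Let $\cC$ be elliptic at $R_0$. There is an integer $N=N(R_0,\cC)$ with the following property. Suppose that $R-R_0\in\cC$ in every orthonormal frame of $M$, and that $M$ has contact of order $N$ with $X$ at some point. Then $M$ is locally isometric to $X$.
\end{theorem}

In Section~\ref{sec:cones} we check that each of the following conditions on $M$ puts $R-R_0$ in an elliptic cone. In the first three, $X$ is irreducible and has nonconstant curvature; for constant curvature Theorem~\ref{thm:main} is trivial.
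\begin{description}
\item[(Proposition~\ref{prop:two}.)] $a\le\sec_M\le b$.
\item[(Proposition~\ref{prop:scal}.)] $X$ is compact, $\sec_M\ge a$ and $\operatorname{scal}_M\le\operatorname{scal}_X$; or $X$ is noncompact, $\sec_M\le b$ and $\operatorname{scal}_M\ge\operatorname{scal}_X$.
\item[(Proposition~\ref{prop:quarter}.)] $X$ has rank one, and $M$ is \emph{pointwise} weakly $\frac14$-pinched, with curvature of the same sign as that of $X$.
\item[(Proposition~\ref{prop:pinched}.)] $X$ has constant curvature $\kappa$, $n\ge3$, and at each point of $M$ we have $\min(\sec-\kappa)\ge\varepsilon\max(\sec-\kappa)$ for a fixed $\varepsilon\in(0,1)$.
\end{description}

\subsection*{Related results.}

\textit{Local rigidity.}
Greene and Wu \cite{GW} and Gromov \cite{BGS} showed that certain model metrics cannot be changed on a compact set without breaking a curvature bound. For constant curvature this was developed further by Andersson and Howard \cite{AH}. Symmetric spaces were treated by Schroeder and Strake \cite{SS}, by Schroeder and Ziller \cite{SZ}, and recently by Connell, Islam, Nguyen and Spatzier \cite{CINS}. In \cite{CINS}, for instance, $X$ is compact of rank one, and the metric is standard outside a convex proper subset.

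In these rigidity theorems the known part of the metric surrounds the unknown part. Some of them need only one bound, so they do not follow from ours. Continuation in the opposite direction, outward from a small ball, is false under one bound. The closest earlier result is the continuation theorem of \cite{SZ} mentioned above. We are not aware of a version of it in rank one or two, or of a finite-jet version in any rank.

\medskip\noindent\textit{Quarter pinching.}
By Brendle and Schoen \cite{BS}, a closed pointwise weakly $\frac14$-pinched manifold of positive curvature is locally symmetric or diffeomorphic to a space form. By Hern\'andez \cite{He} and Yau and Zheng \cite{YZ}, a negatively $\frac14$-pinched metric on a closed complex hyperbolic manifold is locally symmetric. These results rest on compactness, while ours are local.

\medskip\noindent\textit{Differential inclusions.}
Our real waves form the wave cone of Murat and Tartar \cite{Ta}. Convex cones that avoid the wave cone were used in \cite{ADHRS} to obtain higher integrability. Unique continuation for differential inclusions of another type is studied in \cite{DGT}. We also borrow two standard devices: the use of the Nullstellensatz for overdetermined systems, as in Smith \cite{Sm}, and the use of doubling to bound the order of vanishing, as in Garofalo and Lin \cite{GL}.

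\section{Waves and their symbols}\label{sec:waves}

Let $\rho$ be a $\xi$-wave, and choose $v$ with $\xi(v)=1$. Evaluating $\xi\wedge\rho$ on $v$ and two vectors of $\ker\xi$, we see that $\Lambda^2\ker\xi$ lies in the kernel of $\rho$. Hence $\rho$ is determined by the quadratic form $h(Z)=\rho(v\wedge Z,v\wedge Z)$ on $\ker\xi$, through
\begin{equation}\label{eq:wave}
\rho(Y\wedge Z,Y\wedge Z)=h\bigl(\xi(Y)Z-\xi(Z)Y\bigr).
\end{equation}
We call $h$ the \emph{profile} of the wave. Note that $\rho$ vanishes on every plane in $\ker\xi$.

In this section and the next, $\cC$ is a fixed cone, elliptic at $R_0$. Let $\pi$ be the orthogonal projection of $\cR$ onto $\cN^\perp$. Then $\pi\cC=\cC\cap\cN^\perp$ is a closed convex cone that contains no line. Put
\[\fh=\{A\in\so(n):A\cdot R_0=0\},\qquad \fm=\fh^\perp,\qquad \mathcal V=(\so(n)\cdot R_0)^\perp\subset\cR.\]
Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\RR^n$. For an $\fm$-valued 1-form $\tau=\sum\epsilon_k\otimes\tau_k$ set
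\[\beta\tau=\sum_k\epsilon_k\wedge(\tau_k\cdot R_0).\]
If $\xi\neq0$, then $\xi\wedge\tau=0$ exactly when $\tau=\xi\otimes A$ for some $A$. In that case $\beta\tau=\xi\wedge(A\cdot R_0)$.

The first lemma uses conditions (i) and (ii), and the second uses (i) and (iii).

\begin{lemma}\label{lem:real}
There are a linear function $\lambda_\xi$ on $\cN^\perp$ and tensors $T_\xi$, $T'_\xi$, all smooth in $\xi\in\RR^n\setminus0$, such that $\lambda_\xi(f)\ge|f|$ for $f\in\pi\cC$, and
\[\lambda_\xi(\pi\rho)=\ip{T_\xi,\xi\wedge\rho},\qquad \ip{T_\xi,\beta\tau}=\ip{T'_\xi,\xi\wedge\tau}\]
for all $\rho\in\cR$ and $\tau\in\RR^n\otimes\fm$.
\end{lemma}

\begin{proof}
The maps $\rho\mapsto\xi\wedge\rho$ have constant rank, by $O(n)$-equivariance. So the spaces $W_\xi$ of real $\xi$-waves form a vector bundle over $\RR^n\setminus0$. By (ii), $\pi$ is injective on $W_\xi$ and $\pi W_\xi\cap\pi\cC=0$.

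Let $Q$ be the convex hull of the unit vectors in $\pi\cC$. It is compact, and $0\notin Q$ because $\pi\cC$ contains no line. Hence $Q$ misses $\pi W_\xi$, and some linear function vanishes on $\pi W_\xi$ and exceeds $1$ on $Q$. Such functions form an open, fiberwise convex subset of the annihilator bundle of $\pi W_\xi$. A partition of unity gives a smooth section $\lambda_\xi$.

The function $\lambda_\xi\circ\pi$ vanishes on the kernel of $\rho\mapsto\xi\wedge\rho$, so it factors smoothly through this map. This defines $T_\xi$. For $\tau=\xi\otimes A$, condition (i) gives
\[\ip{T_\xi,\beta\tau}=\lambda_\xi(\pi(A\cdot R_0))=0.\]
These $\tau$ form the kernel of the constant rank map $\tau\mapsto\xi\wedge\tau$, and we get $T'_\xi$ in the same way.
\end{proof}

Consider polynomials in $\xi$ that are linear in $(u,\tau)\in\mathcal V\oplus(\RR^n\otimes\fm)$. Give \emph{weight} $0$ to the components of $u$, and weight $1$ to the components of $\tau$ and of $\xi$.

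\begin{lemma}\label{lem:complex}
There is $d\ge2$ such that every such monomial of weight $d$ can be written as
\[P_0(\xi)\,\pi u+P_1(\xi)\,(\xi\wedge u+\beta\tau)+P_2(\xi)\,(\xi\wedge\tau),\]
where $P_i$ is a row of real homogeneous polynomials of degree $d-i$.
\end{lemma}

\begin{proof}
Consider the matrix $S(\xi)$ of the map
\[(u,\tau)\mapsto(\pi u,\ \xi\wedge u+\beta\tau,\ \xi\wedge\tau).\]
Let $\xi\in\CC^n\setminus0$ and let $(u,\tau)$ be a complex vector in its kernel. Then $\tau=\xi\otimes A$ with $A\in\fm\otimes\CC$, and $u+A\cdot R_0$ is a $\xi$-wave. This wave lies in $\cN\otimes\CC$ by (i), so it is zero by (iii). The definitions of $\mathcal V$ and $\fm$ now give $u=0$ and $A=0$.

Thus the maximal minors of $S(\xi)$ have no common zero other than $0$. By the Nullstellensatz, the ideal they generate contains all monomials in $\xi$ of sufficiently large degree. By Cramer's rule, each minor times the identity matrix is a left polynomial multiple of $S(\xi)$. So for large $d$ each monomial of weight $d$ is a polynomial combination of the rows of $S(\xi)$. Take the real part of the component of weight $d$.
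\end{proof}

\section{The doubling inequality and the theorem}\label{sec:doubling}

Here we prove Theorem~\ref{thm:cone}. Assume that $M$ has contact of order $N\ge d$ with $X$ at $p$. We will bound the order of vanishing of $R-R_0$ at $p$ by a constant that depends only on $R_0$ and $\cC$.

\medskip\noindent\textit{The adapted frame.}
Take a frame at $p$ in which $R(p)=R_0$, and let $x$ be the corresponding normal coordinates. In the radially parallel frame we have $R=R_0+O(|x|^{N+1})$. The map
\[\fm\times\mathcal V\to\cR,\qquad (A,u)\mapsto\exp(A)(R_0+u)\]
is a diffeomorphism near $(0,0)$. So after a smooth rotation, trivial at $p$, we get an orthonormal frame $e_k=\sum_ja_{kj}(x)\partial_j$ with $a_{kj}(0)=\delta_{kj}$, in which
\[R=R_0+u,\qquad u(x)\in\mathcal V\cap\cC,\qquad u=O(|x|^{N+1}).\]
Put $f=\pi u$; it takes values in $\pi\cC$.

Split the connection form of this frame as $\omega=\eta+\tau$, with $\eta$ valued in $\fh$ and $\tau$ in $\fm$. The components of $\nabla_{e_k}R$ are
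\begin{equation}\label{eq:nabla}
e_ku+\tau_k\cdot R_0+\omega_k\cdot u.
\end{equation}
Since $\nabla R=O(|x|^N)$, it follows that $\tau=O(|x|^N)$.

Write $e\wedge u=\sum\epsilon_k\wedge e_ku$, and similarly for $\tau$. We claim that
\begin{equation}\label{eq:system}
e\wedge u+\beta\tau=b_1u,\qquad e\wedge\tau=b_2u+b_3\tau
\end{equation}
for some smooth matrix functions $b_i$. The first equation is the second Bianchi identity applied to \eqref{eq:nabla}. For the second, take the $\fm$-component of the structure equation:
\[\mathrm d\tau+[\eta,\tau]+\tfrac12[\tau,\tau]_\fm=\Omega_\fm.\]
The curvature endomorphisms of $X$ annihilate $R_0$, so they lie in $\fh$. Therefore $\Omega_\fm$ is linear in $u$. Also, $\mathrm d\tau$ and $e\wedge\tau$ differ by a term linear in $\tau$. In the quadratic term we regard one factor $\tau$ as a coefficient. This gives \eqref{eq:system}, which we treat from now on as a \emph{linear} system.

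\medskip\noindent\textit{Rescaling.}
For small $r>0$ replace $u$, $f$, $\tau$, $e_k$ by
\[u(rx),\qquad f(rx),\qquad r\tau(rx),\qquad \sum\nolimits_j a_{kj}(rx)\partial_j,\]
and keep the old names. They are defined on the closed unit ball $B$. They satisfy \eqref{eq:system} with coefficients $rb_1(rx)$, $r^2b_2(rx)$ and $rb_3(rx)$. At $r=0$ these coefficients vanish and $e_k=\partial_k$.

Call a function of $(r,x)\in[0,r_0]\times B$ \emph{tame} if it is smooth and its restriction to $r=0$ depends only on $R_0$ and $\cC$. We use the same word in polar coordinates $x=t\theta$, for functions on $[0,r_0]\times[0,1]\times S^{n-1}$. For small $r$, any given derivative of a tame function is bounded by a constant that depends only on $R_0$ and $\cC$. We denote such constants by $c$. How small $r$ has to be may depend on $M$.

Give $\partial^\alpha u$ weight $|\alpha|$ and $\partial^\alpha\tau$ weight $|\alpha|+1$. Let $U_j$ be the list of all derivatives of weight $j$, and let $U=(U_0,\dots,U_{d-1})$. Since $N\ge d$, we have $U(0)=0$.

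\begin{claim}\label{clm:ode}
Along each ray $t\mapsto t\theta$,
\[\partial_tU_j=\Gamma_jU_{j+1}\quad(j<d-1),\qquad \partial_tU_{d-1}=\Gamma U+\sum_{|\alpha|\le d}D_\alpha\partial^\alpha f,\]
where $\Gamma_j$, $\Gamma$ and $D_\alpha$ are tame.
\end{claim}

\begin{proof}
The first equations hold because $\partial_t=\sum\theta_k\partial_k$. For the last one, substitute $e_k$ for $\xi_k$ in Lemma~\ref{lem:complex}. Reordering the $e_k$ produces only terms of weight less than $d$. By \eqref{eq:system}, the terms with $P_1$ and $P_2$ also have weight less than $d$. So each derivative of weight $d$ along the frame is a tame combination of $U$ and of derivatives of $f$ of order at most $d$. The same is then true for coordinate derivatives.
\end{proof}

Put $w=1-|x|^2$ and $\xi=(e_1w,\dots,e_nw)$. Note that $\xi\ne0$ for $x\ne0$. Fix a smooth function $\chi\ge0$ that vanishes near $0$ and equals $1$ for $|x|\ge\frac12$.

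\begin{claim}\label{clm:parts}
There are tame $\varphi$ and $\psi$ such that
\[\int_B\chi\,\lambda_\xi(f)=\int_B\bigl(w\ip{\varphi,u}+w^2\ip{\psi,\tau}\bigr).\]
\end{claim}

\begin{proof}
Write $\equiv$ for equality modulo integrals of the form on the right. Pair the first equation in \eqref{eq:system} with $\chi wT_\xi$ and the second with $\frac12\chi w^2T'_\xi$, and integrate by parts. There are no boundary terms. Except when the derivative falls on $w$, the resulting terms are $\equiv0$. Hence
\[\int_B\chi\ip{T_\xi,\xi\wedge u}\equiv\int_B\chi w\ip{T_\xi,\beta\tau},\qquad \int_B\chi w\ip{T'_\xi,\xi\wedge\tau}\equiv0.\]
Now apply the two identities of Lemma~\ref{lem:real}.
\end{proof}

The right side in Claim~\ref{clm:parts} involves $u$ and $\tau$, which are not controlled pointwise by $f$. The next claim estimates it by $f$ alone, and keeps one power of the distance to the boundary. Put $m=n+d-1$.

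\begin{claim}\label{clm:adjoint}
For small $r$,
\[\Bigl|\int_B\bigl(w\ip{\varphi,u}+w^2\ip{\psi,\tau}\bigr)\Bigr|\le c\int_B(1-|x|)\,|x|^{-m}|f|.\]
\end{claim}

\begin{proof}
Put $s=1-t$. In polar coordinates the integral on the left is $\iint\ip{\Phi,U}\,dt\,d\theta$, where $\Phi$ is tame,
\[\Phi_0=O(s),\qquad\Phi_1=O(s^2),\qquad\Phi_j=0\quad(j\ge2).\]
On each ray solve the adjoint system
\[-\partial_t\Theta_j=\Gamma_{j-1}^{*}\Theta_{j-1}+(\Gamma^{*}\Theta_{d-1})_j+\Phi_j,\qquad\Theta|_{t=1}=0,\]
for $0\le j\le d-1$, with the first term omitted when $j=0$. The solution $\Theta$ is tame. Claim~\ref{clm:ode} and $U(0)=0$ give
\[\int_0^1\ip{\Phi,U}\,dt=\sum_{|\alpha|\le d}\int_0^1\ip{\Theta_{d-1},D_\alpha\partial^\alpha f}\,dt.\]

Suppose that $\Theta_{d-1}=O(s^k)$. Integrating the equations for $j=0,1,\dots$ in turn, we get $\Theta_j=O(s^{\min(j+2,\,k+1)})$. Starting with $k=1$ and repeating, we reach $\Theta_{d-1}=O(s^{d+1})$. Thus $\Theta_{d-1}$ is $s^{d+1}$ times a tame function.

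Return to Cartesian coordinates. The integral becomes
\[\sum_{|\alpha|\le d}\int_B\ip{G_\alpha,\partial^\alpha f},\qquad G_\alpha=t^{1-n}D_\alpha^*\Theta_{d-1}.\]
For $|\gamma|\le d$ we have
\[|\partial^\gamma G_\alpha|\le c\,t^{1-n-|\gamma|}s^{d+1-|\gamma|}\le c\,t^{-m}s.\]
Move all derivatives from $f$ to $G_\alpha$. The boundary terms at $t=1$ vanish. Since $f=O(|x|^{N+1})$, those on the sphere of radius $t$ are $O(t^{N+2-d})$, and they disappear as $t\to0$. The claim follows.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:cone}.}
Since $\lambda_\xi(f)\ge|f|$, the last two claims give
\[\int_{\frac12<|x|<1}|f|\le c\int_B(1-|x|)\,|x|^{-m}|f|.\]
We may assume that $c\ge1$. Put $\delta=2^{-m-1}/c$. On the shell $1-\delta<|x|<1$ the weight $c(1-|x|)|x|^{-m}$ is at most $\frac12$. So the contribution of this shell to the right side can be absorbed, and
\[\int_{1-\delta<|x|<1}|f|\le2c\int_{|x|<1-\delta}|x|^{-m}|f|.\]

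Undo the rescaling and set $F(r)=\int_{|x|<r}|x|^{-m}|f|$. For all small $r$ we obtain the doubling inequality
\[F(r)\le L\cdot F\bigl((1-\delta)r\bigr),\qquad L=1+2^{m+1}c.\]
The numbers $L$ and $\delta$ depend only on $R_0$ and $\cC$. Choose $N\ge d$ so that
\[L\,(1-\delta)^{N+2-d}<1.\]
Since $F(r)=O(r^{N+2-d})$, we get $F(r)\le L^kF((1-\delta)^kr)\to0$ as $k\to\infty$.

Therefore $f=0$ near $p$. The system in Claim~\ref{clm:ode} is now homogeneous and $U(0)=0$, so $u=0$ and $\tau=0$ near $p$. By \eqref{eq:nabla}, $R=R_0$ and $\nabla R=0$ there.

We have shown that the set of points of contact of order $N$ is open. It is also closed, so it is all of $M$. By Cartan's theorem, $M$ is locally isometric to $X$.
\qed

\section{Elliptic cones}\label{sec:cones}

Up to the last proposition of this section, $X$ is irreducible and has nonconstant curvature. Passing to the dual space changes the sign of $R_0$, and ellipticity is preserved by $\cC\mapsto-\cC$. So we assume that $X$ is compact.

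Let $\cP_{\min}$ and $\cP_{\max}$ be the sets of planes where $R_0$ has curvature $a$ and $b$, respectively. These planes are critical points of the sectional curvature, so
\begin{equation}\label{eq:critical}
(A\cdot R_0)(\sigma)=0\qquad\text{for all }A\in\so(n),\ \sigma\in\cP_{\min}\cup\cP_{\max}.
\end{equation}

We use the following standard facts; see \cite{Hel,Bo}. Let $\fk\oplus\RR^n$ be the Cartan decomposition, $K$ the connected isotropy group, and $K^\CC$ its complexification.
\begin{itemize}
\item For orthonormal $Y,Z$ the curvature of their plane is $|[Y,Z]|^2$. Also $\ip{H,[Y,Z]}=\ip{[H,Y],Z}$ for $H\in\fk$.
\item Either $\CC^n$ is an irreducible $K^\CC$-module, or $X$ is Hermitian. In the latter case the complex structure $J$ belongs to $\fk$, and its two eigenspaces are the only irreducible submodules.
\item Every nonempty invariant closed subvariety of a projectivized $K^\CC$-module, or of a product of two such spaces, has a point fixed by a Borel subgroup. A vector that spans a Borel-fixed line is a \emph{highest weight vector}. Its $K^\CC$-orbit spans an irreducible submodule, and the orbits of its line under $K$ and $K^\CC$ coincide.
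\item In rank one we scale so that $[a,b]=[1,4]$. Each $Z\ne0$ lies in a unique subspace $\ell(Z)$ tangent to a projective line, of dimension $q\in\{2,4,8\}$, and $n\ge2q$. The Jacobi operator $R_Z$ has eigenvalue $4|Z|^2$ on $\ell(Z)\cap Z^\perp$ and $|Z|^2$ on $\ell(Z)^\perp$. If $Y\perp\ell(Z)$, then $\ell(Y)\perp\ell(Z)$.
\end{itemize}

\begin{lemma}\label{lem:min}
A wave that vanishes on $\cP_{\min}$ is zero. A real wave that is nonnegative on $\cP_{\min}$ has nonnegative profile.
\end{lemma}

\begin{proof}
Given $\xi\in\CC^n\setminus0$, we will find a real polynomial map $Y$ with two properties:
\begin{enumerate}
\item[(a)] for real $Z$, the vectors $Z$ and $Y(Z)$ are dependent or span a plane in $\cP_{\min}$;
\item[(b)] $\xi(Y(Z))$ does not vanish identically on $\ker\xi$.
\end{enumerate}
This suffices. Indeed, for a $\xi$-wave $\rho$ and $Z\in\ker\xi$, formula \eqref{eq:wave} reads
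\[\rho\bigl(Y(Z)\wedge Z,\,Y(Z)\wedge Z\bigr)=\xi(Y(Z))^2\,h(Z).\]
Under the first hypothesis, the left side is a polynomial that vanishes for all real $Z$, hence for all complex $Z$. So $h=0$ by (b). Under the second, $h\ge0$ on a dense subset of the real hyperplane $\xi^\perp$.

\medskip\noindent\textit{Rank one.}
For any real $V$, the map $Y(Z)=(R_Z-4|Z|^2)V$ satisfies (a). Write $\xi=\xi_1+i\xi_2$; we may assume that $\xi_1\ne0$. Since $n-2>q-1$, there is a real $Z_0\notin\ell(\xi_1)$ orthogonal to $\xi_1$ and $\xi_2$. Then $V=(R_{Z_0}-4|Z_0|^2)\xi_1$ is nonzero. For this $V$, the real part of $\xi(Y(Z_0))$ is $|V|^2$, which proves (b).

\medskip\noindent\textit{Higher rank.}
Now $a=0$ and $K$ is not transitive on the unit sphere. Choose a real homogeneous $K$-invariant polynomial $P$ that is not constant on the sphere, and put $Y=\nabla P$. By invariance $[Z,Y(Z)]=0$, which gives (a).

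The classes $[\xi]$ for which (b) fails form a closed $K^\CC$-invariant subvariety of projective space. If it is nonempty, then (b) fails for a highest weight vector $\xi$. This means that $\partial_\xi P=Q\cdot\ip{\xi,\cdot}$ for some polynomial $Q$. The Borel subgroup acts on $\partial_\xi P$ and on $\ip{\xi,\cdot}$ by the same character. So it fixes $Q$, and hence $Q$ is $K^\CC$-invariant. It follows that
\[\partial_\zeta P=Q\cdot\ip{\zeta,\cdot}\]
for all $\zeta$ in the irreducible submodule generated by $\xi$.

If this submodule is $\CC^n$, then $\nabla P(Z)$ is parallel to $Z$. Otherwise it consists of the vectors $\zeta=V\pm iJV$, with $V$ real and a fixed sign. For real $Z$ and $V\perp Z,JZ$, taking real parts gives $\partial_VP(Z)=0$. Also $\partial_{JZ}P(Z)=0$, because $J\in\fk$. Again $\nabla P(Z)$ is parallel to $Z$. In both cases $P$ is constant on the sphere, a contradiction.
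\end{proof}

\begin{lemma}\label{lem:max}
\begin{enumerate}
\item[(a)] The real and imaginary parts of a highest weight vector of $\CC^n$ span a plane in $\cP_{\max}$.
\item[(b)] For real $\xi\ne0$, the vectors $\xi(Y)Z-\xi(Z)Y$, where $Y,Z$ span a plane in $\cP_{\max}$, span $\xi^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Lambda$ be the greatest length of a weight of $\CC^n$. Each $H\in\fk$ is conjugate into a fixed maximal torus, so it acts on $\RR^n$ with norm at most $\Lambda|H|$. Hence $|[Y,Z]|\le\Lambda$ for orthonormal $Y,Z$.

Let $E=Y+iZ$ be a highest weight vector. Its weight has length $\Lambda$; in the Hermitian case, note that the two submodules have opposite weights. So there is a unit $H\in\fk$ with $[H,Y]=\Lambda Z$ and $[H,Z]=-\Lambda Y$. Therefore $Y\perp Z$ and $|Y|=|Z|$, and their plane has the maximal curvature $\Lambda^2$.

(b) Assume that $|\xi|=1$ and that a unit vector $\zeta\in\xi^\perp$ is orthogonal to all these vectors. Then the 2-form $\alpha=\xi\wedge\zeta$ vanishes on $\cP_{\max}$. Let $E$ be a highest weight vector. The function
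\[(g,g')\mapsto\alpha\bigl(gE,\overline{g'E}\bigr)\]
on $K^\CC\times K^\CC$ is holomorphic in $g$ and antiholomorphic in $g'$. By (a) it vanishes on the diagonal, so it vanishes identically. Thus $\alpha(V,\overline{V'})=0$ for all $V,V'$ in an irreducible submodule.

If this submodule is $\CC^n$, then $\alpha=0$, which is absurd. In the Hermitian case we get $\alpha(\xi,\zeta)+\alpha(J\xi,J\zeta)=0$. But this sum equals $1+\ip{J\xi,\zeta}^2$.
\end{proof}

In the next three propositions, condition (i) of Definition~\ref{def:elliptic} follows from \eqref{eq:critical} and the $O(n)$-invariance of scalar curvature. In each of them, the corresponding curvature condition from the introduction implies $R-R_0\in\cC$ in every frame.

\begin{proposition}\label{prop:two}
The cone $\cC=\{\rho:\rho\ge0\text{ on }\cP_{\min},\ \rho\le0\text{ on }\cP_{\max}\}$ is elliptic at $R_0$. In particular, Theorem~\ref{thm:main} holds.
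\end{proposition}

\begin{proof}
Condition (iii) follows from Lemma~\ref{lem:min}. By the same lemma, a real $\xi$-wave in $\cC$ has profile $h\ge0$. By \eqref{eq:wave} and Lemma~\ref{lem:max}(b), $h\le0$ on a set that spans $\xi^\perp$. This set must lie in the kernel of the semidefinite form $h$, so $h=0$.
\end{proof}

\begin{proposition}\label{prop:scal}
The cone $\cC=\{\rho:\rho\ge0\text{ on }\cP_{\min},\ \operatorname{scal}\rho\le0\}$ is elliptic at $R_0$.
\end{proposition}

\begin{proof}
For a real $\xi$-wave with $|\xi|=1$ we have $\operatorname{scal}\rho=2\operatorname{tr}h$. So both (ii) and (iii) follow from Lemma~\ref{lem:min}.
\end{proof}

\begin{proposition}\label{prop:quarter}
If $X$ has rank one, then the cone
\[\cC=\{\rho:4\rho(\sigma)\ge\rho(\sigma')\text{ for all }\sigma\in\cP_{\min},\ \sigma'\in\cP_{\max}\}\]
is elliptic at $R_0$.
\end{proposition}

\begin{proof}
Let $\xi$ be real, and take $Z\ne0$ orthogonal to $\ell(\xi)$. The hyperplane $\xi^\perp$ contains a plane of $\cP_{\max}$, inside $\ell(Z)$. It also contains a plane of $\cP_{\min}$, spanned by $Z$ and a vector of $\ell(\xi)\cap\xi^\perp$. A real $\xi$-wave vanishes on both. If it lies in $\cC$, it therefore lies in the cone of Proposition~\ref{prop:two}, and so it is zero.

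Each $\rho\in\cN\otimes\CC$ equals some constant $\mu$ on $\cP_{\min}$ and $4\mu$ on $\cP_{\max}$. Suppose that (iii) fails. Apply the Borel fixed point theorem to the variety of pairs $([\xi],[\rho])$ with $\rho\in\cN\otimes\CC$ and $\xi\wedge\rho=0$. We get such a pair in which $\xi$ is a highest weight vector. By Lemma~\ref{lem:max}(a), its real and imaginary parts lie in one subspace $\ell(Y)$. So $\ker\xi$ contains $\ell(Y)^\perp$, and with it a plane of $\cP_{\max}$. Hence $\mu=0$, and Lemma~\ref{lem:min} gives $\rho=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:pinched}
Let $X$ have constant curvature, $n\ge3$ and $0<\varepsilon<1$. Then the cone $\cC=\{\rho:\rho(\sigma)\ge\varepsilon\rho(\sigma')\text{ for all planes }\sigma,\sigma'\}$ is elliptic at $R_0$.
\end{proposition}

\begin{proof}
Tensors in $\cC$ have nonnegative curvature, so $\cN=0$. Also $\so(n)\cdot R_0=0$. A real $\xi$-wave vanishes on a plane in $\xi^\perp$, and a tensor in $\cC$ that vanishes on one plane is zero.
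\end{proof}

\section{Comments and open problems}\label{sec:comments}

\noindent\textbf{One bound is not enough.}
Let $g_0$ be the metric of $X$ and $t$ the distance to a point. Fix a small $t_0>0$. Put $\phi=e^{-1/(t-t_0)}$ for $t>t_0$, and $\phi=0$ otherwise. For $g=e^{\pm2\phi}g_0$ and any plane $\sigma$,
\[e^{\pm2\phi}\sec_g(\sigma)=\sec_{g_0}(\sigma)\mp\operatorname{tr}_\sigma\operatorname{Hess}\phi-|(\nabla\phi)^{\perp\sigma}|^2.\]
For $t$ slightly larger than $t_0$, the Hessian of $\phi$ is at least a positive constant times $\phi'g_0$, while $\phi$ and $\phi'^2$ are $o(\phi')$. So in a thin shell all sectional curvatures strictly decrease for one sign, and strictly increase for the other. On a ball slightly larger than $\{t\le t_0\}$ we get two metrics, one with $\sec\le b$ and one with $\sec\ge a$. Both equal $g_0$ for $t\le t_0$. Neither is locally isometric to $X$, since the scalar curvature has changed.

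\medskip\noindent\textbf{Products.}
Let $\Sigma$ be a complete surface with curvature in $[-1,0]$ that is hyperbolic on some disc, but not everywhere. Then $\Sigma\times\mathbb H^2$ obeys the curvature bounds of $\mathbb H^2\times\mathbb H^2$ and contains an open piece of it. So Theorem~\ref{thm:main} fails for this reducible space.

\medskip\noindent\textbf{Further questions.}
Our value of $N$ comes from a separation argument and the Nullstellensatz, and it is surely not optimal.

\begin{question}
What is the least $N$ in Theorem~\ref{thm:main}? Can it be chosen independently of $X$?
\end{question}

One may also try to move the point of contact to infinity.

\begin{question}
Let $X$ be irreducible and noncompact, and let $M$ be complete with $a\le\sec_M\le b$. Suppose that $R$ approaches the orbit $O(n)R_0$ at a sufficiently fast exponential rate in the unit neighborhood of a single ray. Is $M$ locally isometric to $X$?
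\end{question}

\section*{Appendix: the Lichnerowicz formula.}

Tricerri and Vanhecke \cite{TV} showed that a manifold with the curvature tensor of an irreducible symmetric space at \emph{every} point is locally symmetric. Corollary~\ref{cor:measure} needs their argument at the level of Taylor series, so we include it.

\begin{proof}[Proof of Corollary~\ref{cor:measure}]
Let $p$ be a density point of the given set; it belongs to the set, which is closed. As in Section~\ref{sec:doubling}, choose a smooth orthonormal frame near $p$ in which $R=R_0+u$, with $u\in\mathcal V$ and $u(p)=0$. Near $p$, the function $u$ vanishes on the given set. A smooth function vanishes to infinite order at a density point of its zero set, so $u$ vanishes to infinite order at $p$.

The Bianchi identities give the Lichnerowicz formula
\[\Delta R=\mathcal L(\nabla^2\operatorname{Ric})+\mathcal Q(R),\]
where $\mathcal L$ is linear, $\mathcal Q$ is quadratic, and both are $O(n)$-equivariant. Applied to $X$, it gives $\mathcal Q(R_0)=0$. Since $X$ is Einstein, $\operatorname{Ric}$ differs from a constant multiple of the metric by a term linear in $u$. Hence $\nabla^2\operatorname{Ric}$, $\mathcal Q(R)$ and $|R|^2-|R_0|^2$ vanish to infinite order at $p$. So does
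\[|\nabla R|^2=\tfrac12\Delta|R|^2-\ip{\Delta R,R}.\]
Thus $M$ has contact of every order with $X$ at $p$, and Theorem~\ref{thm:main} applies.
\end{proof}

The same proof works under each of the other curvature conditions listed in the introduction.

\end{document}
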